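# A short proof of uniform localization in 1D non-parametric latent space models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the recovery of $n$ latent points on a circle from noisy pairwise affinities, when the affinity function is unknown and approximately bi-Lipschitz. Giraud, Issartel and Verzelen showed that their Localize-and-Refine estimator has maximum error of order $\sqrt{\log(n)/n}$, plus the distance of the points to a regular grid. We give a short proof of this theorem, for the same estimator and under the same assumptions. Both stages of the estimator minimize a linear criterion over row-wise rearrangements of a distance matrix. Once the affinity is replaced by a monotone envelope, the classical rearrangement inequality controls both stages in a single lemma. The proof also makes the dependence on the bi-Lipschitz constants explicit.

## 1. Introduction

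### 1.1. Latent localization on the circle

Suppose that $n$ items occupy unknown positions $x^*_1,\dots,x^*_n$ on the unit circle. For each pair we observe $A_{ij}=f(x^*_i,x^*_j)+E_{ij}$, where $E_{ij}$ is noise and the unknown function $f$ decays with the distance between its arguments. Circular random geometric graphs and noisy toroidal seriation are two examples. The task is to locate all the items simultaneously.

The main theorem of Giraud, Issartel and Verzelen [2, Theorems 3.1 and 3.2] provides a tuning-free estimator whose maximum error is $O(\sqrt{\log(n)/n})$ for well-spread positions. They also show that this rate is minimax optimal. Their estimator solves a quadratic assignment problem on a random subsample, refines the other positions one at a time, and merges two such runs.

### 1.2. Our contribution

The proof in [2, Appendix B] goes through nineteen auxiliary statements and treats the two stages separately. For the refinement, it cuts the circle into four arcs and pairs points by reflection, first on the grid and then off it. For the initial stage, it builds a recursive matching between positive and negative errors, and then imports a matrix perturbation theorem.

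We replace both analyses by one lemma, Lemma A.1. Let $U$ be the target distance matrix and $c_l$ the minimal slope of $f$. Up to a small remainder, the signal equals $H-c_lU$, where each row of $H$ is an *exactly* non-increasing function of the same row of $U$. In either stage, every competitor $V$ is obtained by permuting the entries of $U$ within rows. Therefore

$$\langle H,V-U\rangle\ge 0\qquad\text{and}\qquad\langle -U,V-U\rangle=\tfrac12\|V-U\|^2 .$$

This quadratic growth yields the error bound for both stages. The rest of the proof consists of a $2\times2$ matrix computation, a bound on ranks in a random subset, and triangle inequalities. The only external results used are the rearrangement inequality and Hoeffding's inequality.

### 1.3. Related work

**The original analysis.** The model, the estimator and the theorem are due to [2], which contains the only earlier proof we know of. A rearrangement inequality with a quadratic remainder already appears in [2, Lemma A.1]. It serves there as intuition for the noiseless case with regular positions and no slack in the bi-Lipschitz condition, and finer arguments are used for the general case. Our observation is that a monotone envelope, itself a standard device, makes rearrangement sufficient in general. From [2] we also keep the union bound over competitors, the passage through Gram matrices, the use of Hoeffding's inequality for the subsample, and the idea of comparing two representations through the estimator.

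**Quadratic assignment and alignment.** Laurent and Seminaroti [9] solve a noiseless quadratic assignment problem for Robinson matrices with Toeplitz structure. To align configurations, [2] relies on a perturbation bound from [1]. We use instead the classical principal-angle computation (see [10, 11]), reproved in Lemma A.2.

**Seriation and latent distances.** Maximum-error bounds for orderings on a line appear in [7, 8]. For linear orderings, Issartel, Giraud and Verzelen [6] reach the optimal rate in polynomial time, with a procedure that has tuning parameters. Huang, Jiradilok and Mossel [5] estimate distances between independently sampled points in metric measure spaces. These works concern other models and estimators, and we do not use them.

### 1.4. Notation and organization

*Notation.* We write $a\lesssim b$ if $a\le Cb$ for a numerical constant $C$. We set $[n]=\{1,\dots,n\}$, $\overline S=[n]\setminus S$ and

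$$r=\sqrt{\log(n)/n}.$$

Let $\mathcal C$ be the unit circle of $\mathbb R^2\simeq\mathbb C$, with geodesic distance $d$ and orthogonal group $\mathcal O$. Let $\mathcal C_k$ be the set of $k$-th roots of unity, and let $\iota^2=-1$.

For tuples indexed by $S\subset[n]$, put

$$d_\infty(\mathbf x,\mathbf y)=\max_{j\in S}d(x_j,y_j),\qquad d_2(\mathbf x,\mathbf y)=\Big(\frac1{|S|}\sum_{j\in S}d(x_j,y_j)^2\Big)^{1/2}.$$

The set $\Pi_S$ of *regular* tuples consists of those that list each point of $\mathcal C_{|S|}$ once. The distance to this set is

$$\delta(\mathbf x)=\min_{\mathbf y\in\Pi_S}d_\infty(\mathbf x,\mathbf y).$$

Subscripts such as $\mathbf x_S$ and $A_{IS}$ denote restrictions. We write $D(\mathbf z,\mathbf y)=[d(z_i,y_j)]_{i,j}$ and $D(\mathbf y)=D(\mathbf y,\mathbf y)$. Scalar products of matrices are **normalized**: $\langle U,V\rangle$ is the average of the numbers $U_{ij}V_{ij}$, and $\|U\|^2=\langle U,U\rangle$.

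*Organization.* Section 2 presents the model. Section 3 states the results and defines the estimator, and Section 4 discusses their scope. The complete proof occupies Appendices A and B. Appendix C contains a side example, and Appendix D states the two classical inequalities.

## 2. Model assumptions and identifiability

### 2.1. Statistical setting

The assumptions are those of [2], including the convention that $n=4m$ for an integer $m$. We observe $A=F+E$, where the three matrices are symmetric with zero diagonal, and $F_{ij}=f(x^*_i,x^*_j)$ for $i\ne j$. The tuple $\mathbf x^*\in\mathcal C^n$ is deterministic and arbitrary.

**Shape of the affinity.** Fix $0<c_l\le c_L$ and $c_e\ge0$, and set

$$\varepsilon=c_er,\qquad \kappa=\frac{1+c_L+c_e}{c_l}\ge1 .$$

We assume that $f$ belongs to the class $\mathcal{BL}$ of symmetric functions $\mathcal C^2\to[0,1]$ such that, for all $z,w,w'\in\mathcal C$,

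$$|f(z,w)-f(z,w')|\le c_L\,d(w,w')+\varepsilon, \tag{1}$$

$$f(z,w')-f(z,w)\ge c_l\big(d(z,w)-d(z,w')\big)-\varepsilon\quad\text{if }d(z,w)\ge d(z,w'). \tag{2}$$

**Noise.** The variables $(E_{ij})_{i<j}$ are independent and centered. For all real coefficients $b_{ij}$ and all $t\ge0$,

$$\mathbb P\Big[\sum_{i<j}b_{ij}E_{ij}>t\Big(\sum_{i<j}b_{ij}^2\Big)^{1/2}\Big]\le e^{-t^2/2}. \tag{3}$$

### 2.2. Identifiability

The matrix $F$ does not determine the positions, so the results refer to the set of *representations*

$$\mathcal R=\{(\mathbf x,f)\in\mathcal C^n\times\mathcal{BL}:\ f(x_i,x_j)=F_{ij}\text{ for all }i\neq j\}.$$

If $(\mathbf x,f)\in\mathcal R$ and $Q\in\mathcal O$, then $(Q\mathbf x,f\circ Q^{-1})\in\mathcal R$, where $Q^{-1}$ acts on both arguments of $f$. Put

$$\delta^*=\inf_{(\mathbf x,f)\in\mathcal R}\delta(\mathbf x),\qquad \mathcal R^*=\{(\mathbf x,f)\in\mathcal R:\ \delta(\mathbf x)=\delta^*\}.$$

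The statement of [2, Theorem 3.1] presupposes that this infimum is attained. Attainment can fail when $c_e>0$ (Appendix C), so our formulation covers both cases.

## 3. The Localize-and-Refine estimator

### 3.1. Main result

Let $\hat{\mathbf x}$ be the estimator of [2], recalled in (4)–(7) below. The next two statements are the two forms of the main theorem of [2], with the same numbering. Both hold in the setting of Section 2.1.

**Theorem 3.1.** *With probability at least $1-n^{-3}$, there is a representation $(\mathbf x,f)\in\mathcal R$ with $\delta(\mathbf x)\le\delta^*+r$ and*

$$d_\infty(\hat{\mathbf x},\mathbf x)\lesssim\kappa^2\Big(\delta^*+\sqrt{\frac{\log n}{n}}\Big).$$

*Whenever the infimum $\delta^*$ is attained, this representation can be taken in $\mathcal R^*$.*

**Theorem 3.2.** *With probability at least $1-n^{-3}$, simultaneously for all $(\mathbf x,f)\in\mathcal R$,*

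$$\min_{Q\in\mathcal O}d_\infty(\hat{\mathbf x},Q\mathbf x)\lesssim\kappa^2\Big(\delta(\mathbf x)+\sqrt{\frac{\log n}{n}}\Big).$$

In [2], the probability is $1-5/n^2$ and the constant is an unspecified function of $(c_l,c_L,c_e)$.

### 3.2. Step 2: refinement

Let $S\subset[n]$ have size $m$. Given provisional positions $\mathbf y\in\Pi_S$, each remaining item is placed at

$$\hat x^{(2)}_i\in\operatorname*{argmin}_{w\in\mathcal C_m}\ \langle A_{iS},D(w,\mathbf y)\rangle,\qquad i\in\overline S. \tag{4}$$

Here and below, ties are broken by any fixed rule.

**Proposition 3.3.** *Fix $(\mathbf x,f)\in\mathcal R$, $S$ and $\mathbf y\in\Pi_S$. With probability at least $1-n^{-4}$,*

$$d_\infty(\hat{\mathbf x}^{(2)}_{\overline S},\mathbf x_{\overline S})\lesssim\kappa\big(d_2(\mathbf y,\mathbf x_S)+r\big).$$

### 3.3. Step 1: initial localization

The provisional positions are

$$\hat{\mathbf x}^{(1)}_S\in\operatorname*{argmin}_{\mathbf y\in\Pi_S}\ \langle A_{SS},D(\mathbf y)\rangle. \tag{5}$$

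**Proposition 3.4.** *Fix $(\mathbf x,f)\in\mathcal R$ and $S$. With probability at least $1-n^{-5}$,*

$$\min_{Q\in\mathcal O}d_2(\hat{\mathbf x}^{(1)}_S,Q\mathbf x_S)\lesssim\kappa\big(\delta(\mathbf x_S)+r\big).$$

These propositions play the role of [2, Propositions 3.5 and 3.6], with the quadratic loss $d_2$ in place of an $\ell^1$ loss.

### 3.4. Merging step

Independently of $A$, draw $S\subset[n]$ and then $S'\subset\overline S$ uniformly at random, both of size $m$. Compute (5), and then (4) with $\mathbf y=\hat{\mathbf x}^{(1)}_S$. Call the output $\mathbf u\in\mathcal C^{\overline S}$. The same computation with $S'$ gives $\mathbf u'\in\mathcal C^{\overline{S'}}$. Align the two outputs on $T=\overline S\cap\overline{S'}$ by

$$\widehat Q\in\operatorname*{argmin}_{Q\in\mathcal O}\ d_\infty(\mathbf u_T,Q\mathbf u'_T), \tag{6}$$

and return

$$\hat x_i=u_i\ \text{ for }i\in\overline S,\qquad \hat x_i=\widehat Qu'_i\ \text{ for }i\in S. \tag{7}$$

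## 4. Discussion

The proof shows why the two stages have the same rate. Each chooses among at most $n^k$ matrices with $k$ rows and $m$ columns, where $k=m$ in Step 1 and $k=1$ in Step 2. The stochastic error is of order $\sqrt{k\log(n)/(km)}=2r$, whatever the value of $k$.

Each stage costs one factor $\kappa$, and we do not claim that $\kappa^2$ is optimal. The estimator is unchanged, so it still requires solving a quadratic assignment problem. The lower bound and the spectral variant in [2] are separate results that we do not revisit.

## Appendix A. The core lemma and two elementary facts

If $n\in\{4,8\}$, then $r>1/2$ and the results of Section 3 follow from $d\le\pi$. From now on, $n\ge12$ and hence $m\ge3$.

### A.1. Minimizing over rearrangements

**Lemma A.1.** *Fix $(\mathbf x,f)\in\mathcal R$, non-empty sets $I,S\subset[n]$ with $|S|=m$, and tuples $\mathbf z\in\mathcal C^I$, $\mathbf y\in\mathcal C^S$. Let $U=D(\mathbf z,\mathbf y)$. Let $\mathcal V\ni U$ be a fixed set of at most $n^{|I|}$ matrices, each obtained from $U$ by permuting entries within rows. With probability at least $1-n^{-5}$, every minimizer $\widehat V$ of $\langle A_{IS},V\rangle$ over $V\in\mathcal V$ satisfies*

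$$\|\widehat V-U\|\le2\kappa\big(d_2(\mathbf z,\mathbf x_I)+d_2(\mathbf y,\mathbf x_S)+12r\big).$$

**Proof.** *Envelope.* For $i\in I$ and $t\in[0,\pi]$, define

$$h_i(t)=\sup\{f(z_i,w)+c_l\,d(z_i,w):\ w\in\mathcal C,\ d(z_i,w)\ge t\},\qquad H_{ij}=h_i(U_{ij}).$$

Each $h_i$ is non-increasing. Moreover,

$$0\le H_{ij}-c_lU_{ij}-f(z_i,y_j)\le\varepsilon .$$

The lower bound comes from the choice $w=y_j$, and the upper bound from (2) with $w'=y_j$.

Write $F_{IS}=H-c_lU+R$. Applying (1) in each argument of $f$, and recalling that $F_{ii}=0$, we get

$$|R_{ij}|\le c_L\,d(z_i,x_i)+c_L\,d(y_j,x_j)+3\varepsilon+\mathbf 1_{i=j}.$$

At most a fraction $1/m\le4r^2$ of the entries have $i=j$. Hence

$$\|R\|\le c_L\,d_2(\mathbf z,\mathbf x_I)+c_L\,d_2(\mathbf y,\mathbf x_S)+(3c_e+2)r. \tag{8}$$

*Signal.* Let $V\in\mathcal V$. Corresponding rows of $H$ and $U$ are oppositely ordered, so the rearrangement inequality gives $\langle H,V-U\rangle\ge0$. Since $\|V\|=\|U\|$, we also have $\langle -U,V-U\rangle=\frac12\|V-U\|^2$. By Cauchy–Schwarz,

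$$\langle F_{IS},V-U\rangle\ge\frac{c_l}2\|V-U\|^2-\|R\|\,\|V-U\|. \tag{9}$$

*Noise.* Let $N=m|I|$, and let $B$ be $U-V$ extended by zero to an $n\times n$ matrix. Then

$$N\langle E_{IS},U-V\rangle=\sum_{i<j}(B_{ij}+B_{ji})E_{ij},\qquad\sum_{i<j}(B_{ij}+B_{ji})^2\le2N\|V-U\|^2 .$$

By (3) with $t=10r\sqrt{N/2}$, the inequality

$$\langle E_{IS},V-U\rangle\ge-10r\,\|V-U\| \tag{10}$$

fails with probability at most $e^{-25r^2N}\le n^{-6|I|}$. It therefore holds for all $V\in\mathcal V$ with probability at least $1-n^{-5}$.

*Conclusion.* Since $U\in\mathcal V$, we have $\langle A_{IS},\widehat V-U\rangle\le0$. Adding (9) and (10) at $V=\widehat V$ gives $\frac{c_l}2\|\widehat V-U\|\le\|R\|+10r$. The claim follows from (8). ∎

### A.2. From distances to positions

**Lemma A.2.** *Let $|S|=m$, let $\mathbf y,\mathbf y'\in\Pi_S$ and let $z,z'\in\mathcal C$. Then*

*(i)* $\ d(z',z)\le3\,\|D(z',\mathbf y)-D(z,\mathbf y)\|$;

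*(ii)* $\ \min_{Q\in\mathcal O}d_2(\mathbf y',Q\mathbf y)\le3\,\|D(\mathbf y')-D(\mathbf y)\|$.

**Proof.** Since $m\ge3$, the squares of the $m$-th roots of unity sum to zero. Viewing the points as vectors of $\mathbb R^2$, this gives

$$\frac2m\sum_{j\in S}(p\cdot y_j)^2=|p|^2\qquad\text{for all }p\in\mathbb R^2, \tag{11}$$

and likewise for $\mathbf y'$. For $v,w\in\mathcal C$ we have $v\cdot w=\cos d(v,w)$, and the cosine is 1-Lipschitz. Taking $p=z'-z$ in (11) therefore yields

$$|z'-z|^2\le2\,\|D(z',\mathbf y)-D(z,\mathbf y)\|^2 .$$

Next, consider the $2\times2$ matrix $M=\frac2m\sum_jy'_jy_j^\top$. By (11) and Cauchy–Schwarz, $p^\top Mq\le1$ for all unit vectors $p,q$. Thus its singular values $s_1,s_2$ lie in $[0,1]$. Let $Q\in\mathcal O$ be the orthogonal factor in a polar decomposition of $M$, so that $\operatorname{tr}(Q^\top M)=s_1+s_2\ge s_1^2+s_2^2=\operatorname{tr}(M^\top M)$. Then

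$$\begin{aligned}\frac1m\sum_j|y'_j-Qy_j|^2&=2-\operatorname{tr}(Q^\top M)\le2-\operatorname{tr}(M^\top M)\\&=\frac2{m^2}\sum_{i,j}(y'_i\cdot y'_j-y_i\cdot y_j)^2\le2\,\|D(\mathbf y')-D(\mathbf y)\|^2 .\end{aligned}$$

The second equality follows by expanding the square and using (11). Both claims now follow from $d(v,w)\le\frac\pi2|v-w|$ and $\pi/\sqrt2\le3$. ∎

### A.3. Subsampling

**Lemma A.3.** *Fix $\mathbf x\in\mathcal C^n$, and let $T\subset[n]$ be a uniformly random subset of a given size $k\ge m$. With probability at least $1-n^{-6}$, we have $\delta(\mathbf x_T)\le\delta(\mathbf x)+8\pi r$.*

**Proof.** Relabel the items so that $d(x_j,e^{2\pi\iota j/n})\le\delta(\mathbf x)$ for all $j$, and let $N_j=|T\cap[j]|$. By Hoeffding's inequality, $\max_j|N_j/k-j/n|\le4r$ outside an event of probability at most $2ne^{-32kr^2}\le n^{-6}$. As $j$ runs over $T$, the rank $N_j$ runs over $[k]$. Hence $(e^{2\pi\iota N_j/k})_{j\in T}$ belongs to $\Pi_T$, and it lies within $\delta(\mathbf x)+8\pi r$ of $\mathbf x_T$. ∎

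## Appendix B. Proofs of the main results

For $w\in\mathcal C_m$ and $\mathbf y\in\Pi_S$, the row $D(w,\mathbf y)$ lists the distances from one grid point to all grid points. By rotation invariance, **all such rows are permutations of one another**. This verifies the rearrangement hypothesis of Lemma A.1 in the next two proofs.

### B.1. Proof of Proposition 3.3

Fix $i\in\overline S$, and let $z\in\mathcal C_m$ be nearest to $x_i$, so that $d(z,x_i)\le\pi/m\lesssim r$. Apply Lemma A.1 with $I=\{i\}$, $U=D(z,\mathbf y)$ and $\mathcal V=\{D(w,\mathbf y):w\in\mathcal C_m\}$. Together with Lemma A.2(i), it gives

$$d(\hat x^{(2)}_i,z)\le3\,\|D(\hat x^{(2)}_i,\mathbf y)-D(z,\mathbf y)\|\lesssim\kappa\big(d_2(\mathbf y,\mathbf x_S)+r\big)$$

with probability at least $1-n^{-5}$. Add $d(z,x_i)$ and take a union bound over $i$. ∎

### B.2. Proof of Proposition 3.4

Choose $\mathbf y\in\Pi_S$ with $d_\infty(\mathbf y,\mathbf x_S)=\delta(\mathbf x_S)$. Apply Lemma A.1 with $I=S$, $\mathbf z=\mathbf y$ and $\mathcal V=\{D(\mathbf y'):\mathbf y'\in\Pi_S\}$, which has at most $m!\le n^m$ elements. Together with Lemma A.2(ii), it gives

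$$\min_{Q\in\mathcal O}d_2(\hat{\mathbf x}^{(1)}_S,Q\mathbf y)\le3\,\|D(\hat{\mathbf x}^{(1)}_S)-D(\mathbf y)\|\lesssim\kappa\big(\delta(\mathbf x_S)+r\big)$$

with probability at least $1-n^{-5}$. Replacing $Q\mathbf y$ by $Q\mathbf x_S$ costs at most $\delta(\mathbf x_S)$. ∎

### B.3. Proof of Theorem 3.2

Write $\rho(\mathbf x)=\delta(\mathbf x)+r$ and $\ell(\mathbf x',\mathbf x)=\min_{Q\in\mathcal O}d_\infty(\mathbf x',Q\mathbf x)$. Since $\mathcal O$ is a group of isometries, $\ell$ is a pseudometric. We first fix one representation $(\mathbf x,f)$.

*The two runs.* Each of $S$, $S'$ and $T$ is uniform among the subsets of its size. By Lemma A.3, outside an event of probability at most $3n^{-6}$,

$$\max\{\delta(\mathbf x_S),\delta(\mathbf x_{S'}),\delta(\mathbf x_T)\}\lesssim\rho(\mathbf x).$$

Conditionally on such a split, Proposition 3.4 provides $Q\in\mathcal O$, determined by $A_{SS}$, with $d_2(\hat{\mathbf x}^{(1)}_S,Q\mathbf x_S)\lesssim\kappa\rho(\mathbf x)$.

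Now condition also on $A_{SS}$. This fixes $\hat{\mathbf x}^{(1)}_S$ and $Q$, and leaves unchanged the law of the block $A_{\overline SS}$ used in (4). So Proposition 3.3 applies to $\mathbf y=\hat{\mathbf x}^{(1)}_S$ and the representation $(Q\mathbf x,f\circ Q^{-1})$. Arguing in the same way for $S'$, we obtain $Q,Q'\in\mathcal O$ and $\eta\lesssim\kappa^2\rho(\mathbf x)$ such that

$$d_\infty(\mathbf u,Q\mathbf x_{\overline S})\le\eta,\qquad d_\infty(\mathbf u',Q'\mathbf x_{\overline{S'}})\le\eta. \tag{12}$$

The total failure probability is at most $3n^{-6}+2n^{-5}+2n^{-4}\le n^{-3}$.

*Merging.* By (12), the criterion (6) is at most $2\eta$ at $Q(Q')^{-1}$, and hence also at $\widehat Q$. Using (12) again, $d(\widehat QQ'x_j,Qx_j)\le4\eta$ for every $j\in T$.

Each $i\in S$ admits some $j\in T$ with $d(x_i,x_j)\le\delta(\mathbf x_T)+\pi/|T|\lesssim\rho(\mathbf x)$. Therefore

$$d(\hat x_i,Qx_i)\le\eta+d(\widehat QQ'x_i,Qx_i)\le5\eta+2\,d(x_i,x_j)\lesssim\kappa^2\rho(\mathbf x).$$

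The items of $\overline S$ are covered by (12). Thus, for a numerical constant $C$ and each fixed representation,

$$\mathbb P\big[\ell(\hat{\mathbf x},\mathbf x)\le C\kappa^2\rho(\mathbf x)\big]\ge1-n^{-3}. \tag{13}$$

*All representations at once.* Choose $(\mathbf x^\circ,f^\circ)\in\mathcal R$ with $\delta(\mathbf x^\circ)\le\delta^*+r$. Every $(\mathbf x,f)\in\mathcal R$ then satisfies $\rho(\mathbf x^\circ)\le2\rho(\mathbf x)$. The events in (13) for $\mathbf x$ and for $\mathbf x^\circ$ each have probability above $1/2$, so they intersect. This proves the deterministic bound $\ell(\mathbf x^\circ,\mathbf x)\le3C\kappa^2\rho(\mathbf x)$. On the single event in (13) for $\mathbf x^\circ$, we conclude that $\ell(\hat{\mathbf x},\mathbf x)\le5C\kappa^2\rho(\mathbf x)$ for all $(\mathbf x,f)\in\mathcal R$. ∎

### B.4. Proof of Theorem 3.1

Take $(\mathbf x^\circ,f^\circ)$ as above, choosing it in $\mathcal R^*$ if that set is non-empty. On the event of Theorem 3.2, some $Q\in\mathcal O$ satisfies $d_\infty(\hat{\mathbf x},Q\mathbf x^\circ)\lesssim\kappa^2(\delta^*+r)$.

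The map $Q$ is $w\mapsto aw$ or $w\mapsto a\bar w$ for some $a\in\mathcal C$. Round $a$ to a nearest point of $\mathcal C_n$. The resulting map $Q_0$ differs from $Q$ by at most $\pi/n\le r$ at every point. It also preserves $\Pi_{[n]}$, so $\delta(Q_0\mathbf x^\circ)=\delta(\mathbf x^\circ)$. The representation $(Q_0\mathbf x^\circ,f^\circ\circ Q_0^{-1})$ has all the required properties. ∎

## Appendix C. The infimum $\delta^*$ need not be attained

This example only explains the wording of Theorem 3.1, and the proofs do not use it. Take $n=4$, $\varepsilon=1/4$, $c_l=\varepsilon/(2\pi)$ and

$$f(z,w)=\varepsilon\Big(\mathbf 1_{d(z,w)<\pi/2}+2\psi(d(z,w))+\tfrac12b(z,w)\Big),$$

where $\psi$ and $b$ are Lipschitz with values in $[0,1]$. The function $\psi$ is non-increasing, equals 1 near $\pi/2$ and vanishes near $\pi$. The function $b$ is symmetric, equals 1 near $(1,\iota)$ and $(\iota,1)$, and vanishes near the other points of $\mathcal C_4^2$. Then (1) holds for $c_L$ large enough. Condition (2) holds because its left side is at least $-\varepsilon/2=c_l\pi-\varepsilon$.

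For all small $s>0$, the tuples $(e^{\iota s},\iota,-1,-\iota)$ give the same matrix $F$, so $\delta^*=0$. This matrix has $(F_{12},F_{13},F_{14})=(7\varepsilon/2,0,2\varepsilon)$. In a regular representation, item 1 would have two equidistant neighbours, and (2) would force two of these entries to differ by at most $\varepsilon$. Hence $\mathcal R^*$ is empty.

## Appendix D. Classical inequalities

**Rearrangement inequality** [3, Theorem 368]. If $a,u\in\mathbb R^m$ satisfy $(a_j-a_k)(u_j-u_k)\le0$ for all $j,k$, then $\sum_ja_ju_j\le\sum_ja_ju_{\sigma(j)}$ for every permutation $\sigma$ of $[m]$.

**Hoeffding's inequality without replacement** [4, Theorems 1 and 4]. If $J\subset[n]$ is fixed and $T$ is a uniformly random subset of $[n]$ of size $k$, then for all $t>0$,

$$\mathbb P\Big[\Big|\frac{|T\cap J|}k-\frac{|J|}n\Big|\ge t\Big]\le2e^{-2kt^2}.$$
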